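\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{No real zeros for random polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a homogeneous polynomial of even degree $n$ in $m+1\ge3$ variables, with i.i.d.\ coefficients of mean zero and variance one. For every such law we find the probability that the polynomial has no real zero, up to a factor $\exp\{o((\log n)^m)\}$. For Gaussian or bounded coefficients it is $\exp\{-(2^m(m+1)\theta_m+o(1))(\log n)^m\}$, where $\theta_m$ is the persistence exponent of an explicit stationary Gaussian field. Unlike for binary forms, finite moments of all orders do not ensure this behavior. It holds if and only if $\PP(|a|\ge y)\le\exp\{-(4^m\theta_m/m!-o(1))(\log y)^m\}$. For a power tail of index $\kappa>2$ the probability is $n^{-\kappa m(m+1)/2+o(1)}$. We also find the persistence asymptotics of Kostlan polynomials in every dimension and prove that they are universal, for binary forms under a finite variance alone.
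\end{abstract}

\maketitle

\section{Introduction}

Homogeneous polynomials
\begin{equation}\label{kac}
Q_n(x)=\sum_{k\in\cK}a_kx^k,\qquad \cK=\{k\in\Z_{\ge0}^{m+1}:k_0+\dots+k_m=n\},
\end{equation}
with i.i.d.\ coefficients, known as Kac polynomials, are the simplest model of a random hypersurface in $\R\mathrm P^m$. Throughout, the $a_k$ are independent copies of a variable $a$ with $\EE a=0$ and $\EE a^2=1$, the dimension $m$ is fixed, and $n\to\infty$ through \emph{even} integers. We study the probability that the hypersurface has no real point,
\begin{equation}\label{pn}
p(n)=\PP\bigl(Q_n(x)\ne0\ \ \forall x\in\R^{m+1}\setminus\{0\}\bigr).
\end{equation}
Equivalently, $p(n)$ is the probability that $Q_n$ is positive or negative definite. For odd degree it vanishes.

The case $m=1$ goes back to Littlewood and Offord \cite{LO}. Dembo, Poonen, Shao and Zeitouni \cite{DPSZ} proved that $p(n)=n^{-4b_0+o(1)}$, with the same $b_0$ for all laws having moments of every order. Dembo and Mukherjee \cite{DM} treated Gaussian coefficients of regularly varying variance, and Gaussian coefficients of binomial variance, by means of a continuity theorem for persistence exponents. This confirmed predictions of \cite{SM}. The value $b_0=3/16$ was found in \cite{PS} (see also \cite{FTZ}). Ghosal and Mukherjee \cite{GM} showed that a finite variance suffices for universality, as Poonen and Stoll \cite{PSt} had conjectured.

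For $m\ge2$ the probability \eqref{pn} appears in number theory. Poonen and Voloch \cite{PV} showed that, conics aside, the proportion of hypersurfaces over $\mathbb Q$ which are everywhere locally soluble is a product of local densities. The real factor in this product is $1-p(n)$ for uniformly distributed $a$. Quadratic forms are studied in \cite{BCFJK}. For large degree and $m\ge2$ we know of no earlier determination of even the order of $\log p(n)$.

We determine $\log p(n)$ up to $o((\log n)^m)$ for all $m\ge2$ and all laws of finite variance. The universality theorems of \cite{DPSZ,GM} turn out not to extend to several variables, and we identify exactly the laws which share the Gaussian asymptotics. The same method gives universality for the Kostlan ensemble.

\subsection{No real zeros for Kac polynomials}
Let $W$ be white noise on $\R^m$, and set
\begin{equation}\label{kernels}
\phi(t)=\prod_{i=1}^m\exp\bigl(-t_i/2-e^{-t_i}\bigr),\qquad \hat\phi(t)=(2/\pi)^{m/4}e^{-|t|^2}.
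\end{equation}
The smooth stationary Gaussian fields $Y(t)=\int\phi(t-s)\,dW_s$ and $\widehat Y(t)=\int\hat\phi(t-s)\,dW_s$ have correlation functions $\prod_i\sech(t_i/2)$ and $e^{-|t|^2/2}$, respectively.

\begin{lemma}\label{exponent}
The limit
\[
\theta_m=-\lim_{L\to\infty}L^{-m}\log\PP\bigl(Y>\delta_L\text{ on }[0,L]^m\bigr)
\]
exists, lies in $(0,\infty)$, and is the same for all real $\delta_L\to0$. The same holds for $\widehat Y$, whose exponent we denote by $\hat\theta_m$.
\end{lemma}

\begin{remark}
In the notation of \cite{DM}, $\theta_1=b_0$ and $\hat\theta_1=2\hat b_\infty$. We do not obtain closed forms for the other exponents.
\end{remark}

For $\tau\in[0,m]$, put
\[
I_n(\tau)=-\log\PP\bigl(|a|\ge n^{\tau/2}\bigr),\qquad V_m(\tau)=\operatorname{vol}\{t\in[0,1]^m:t_1+\dots+t_m>\tau\}.
\]
Since $\EE a^2=1$, the value $I_n(0)$ is a finite constant. Our main result follows.

\begin{theorem}\label{main}
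Let $m\ge2$. For every law of mean zero and variance one,
\begin{equation}\label{formula}
-\log p(n)=(m+1)\inf_{0\le\tau\le m}\Bigl\{I_n(\tau)+2^m\theta_mV_m(\tau)(\log n)^m\Bigr\}+o\bigl((\log n)^m\bigr).
\end{equation}
\end{theorem}

\begin{corollary}\label{threshold}
Let $m\ge2$.

\textup{(a)} The limit
\begin{equation}\label{universal}
\lim_{n\to\infty}\frac{\log p(n)}{(\log n)^m}=-2^m(m+1)\theta_m
\end{equation}
holds if and only if
\begin{equation}\label{tailcond}
\liminf_{y\to\infty}\frac{-\log\PP(|a|\ge y)}{(\log y)^m}\ge\frac{4^m\theta_m}{m!}.
\end{equation}

\textup{(b)} Suppose that $m=2$ and $-\log\PP(|a|\ge y)\sim\kappa(\log y)^2$ with $\kappa\in(0,\infty)$. Then
\[
\lim_{n\to\infty}\frac{-\log p(n)}{(\log n)^2}=
\begin{cases}12\theta_2,&\kappa\ge8\theta_2,\\[2pt]
24\kappa\theta_2/(\kappa+8\theta_2),&\kappa\le8\theta_2.\end{cases}
\]
Conditionally on $Q_n$ having no real zero, $\log_+(\max_k|a_k|)/\log n$ converges in probability to $0$ if $\kappa>8\theta_2$, and to $8\theta_2/(\kappa+8\theta_2)>1/2$ if $\kappa<8\theta_2$.
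\end{corollary}

\begin{remark}
Part (a) covers all bounded laws, so it gives the rate at which the real density of \cite{PV} tends to one. Part (b) covers symmetrized log-normal laws. These have moments of every order, yet the rate depends on their parameter once $\kappa<8\theta_2$.
\end{remark}

For heavier tails the infimum in \eqref{formula} is $o((\log n)^m)$. In that range the leading term is explicit.

\begin{theorem}\label{heavy}
Let $m\ge2$, and suppose that $-\log\PP(|a|\ge y)\sim\kappa(\log y)^\rho$, where either $1<\rho<m$ and $\kappa>0$, or $\rho=1$ and $\kappa>2$. Then
\[
-\log p(n)\sim(m+1)\,\kappa\,\Bigl(\frac m2\log n\Bigr)^\rho.
\]
In particular, if $\PP(|a|\ge y)=y^{-\kappa+o(1)}$ with $\kappa>2$, then $p(n)=n^{-\kappa m(m+1)/2+o(1)}$.
\end{theorem}

\subsection{No real zeros for Kostlan polynomials}
Let $\hat p(n)$ be the probability \eqref{pn} for the Kostlan (or binomial, or elliptic) polynomial
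\[
\widehat Q_n(x)=\sum_{k\in\cK}\binom nk^{1/2}a_kx^k,
\]
where $\binom nk$ is the multinomial coefficient. For $m=1$ and Gaussian $a$, the limit of $n^{-1/2}\log\hat p(n)$ was found in \cite[Remark 1.9]{DM}; see \cite{CP} for the related Weyl polynomials. For $m=1$ and non-Gaussian $a$, upper bounds without the sharp constant follow from the concentration inequalities of \cite{ANW}.

\begin{theorem}\label{kostlan}
Let $m\ge1$, and suppose that
\begin{equation}\label{kcond}
\EE\exp\bigl\{\lambda(\log_+|a|)^{m/2}\bigr\}<\infty\qquad\text{for all }\lambda>0.
\end{equation}
Then, with $|S^m|$ the area of the unit sphere in $\R^{m+1}$,
\begin{equation}\label{klimit}
\lim_{n\to\infty}n^{-m/2}\log\hat p(n)=-\tfrac12|S^m|\,\hat\theta_m.
\end{equation}
For $m=1$ condition \eqref{kcond} is automatic, so \eqref{klimit} holds for every law of mean zero and variance one.
\end{theorem}

\begin{remark}
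For $m\ge3$ the power $m/2$ in \eqref{kcond} cannot be lowered. On $S^m$ we have $\sum_ix_i^n\ge(m+1)^{-n/2}$, while any part of $\widehat Q_n$ is bounded by the $\ell^2$ norm of its $a_k$. Making the coefficients of $x_0^n,\dots,x_m^n$ large and of one sign therefore gives $\hat p(n)\ge c\,\PP(|a|\ge(m+1)^n)^{m+1}$ for large $n$. So \eqref{klimit} fails for tails $\exp\{-(\log y)^\rho\}$ with $1<\rho<m/2$. For $m=2$, condition \eqref{kcond} asks for moments of all orders, and we do not determine how many are needed.
\end{remark}

\subsection{Persistence on a region}
All these results rest on one theorem, which needs only a finite variance. To state it we give the two ensembles a common form. Let $v(k)$ be the first index at which $k_i$ is largest, and define
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 &\text{Kac }(\gamma=1)&\text{Kostlan }(\gamma=2)\\\hline
T&\log n&\sqrt n\\
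\cX&\{x\in\R^{m+1}:\max_i|x_i|=1\}&S^m\\
\cM&\{t\in[0,1]^{m+1}:\max_it_i=1\}&S^m\cap[0,1]^{m+1}\\
\xi_i(x)&-\log\bigl(1-(1-\frac1n)|x_i|\bigr)&\sqrt n\,|x_i|\\
z_{k,i}&\log(k_i\vee1)\text{ if }i\ne v(k),\quad T\text{ if }i=v(k)&\sqrt{k_i}\\
f_k(x)&x^k/\sigma(x),\quad\sigma(x)^2=n^{-1}e^{\sum_i\xi_i(x)}&\binom nk^{1/2}x^k
\end{array}
\]
The points $\xi(x)$, $x\in\cX$, and $z_k$, $k\in\cK$, lie on the $m$-dimensional surface $T\cM$. We say that $x$ lies \emph{over} $\xi(x)$, and call $z_k$ the \emph{position} of $k$. Set
\[
N_k=\prod_{i\ne v(k)}(k_i\vee1)^{1/\gamma},\qquad \bar a_k=a_k1_{\{a_k^2\le N_k\}}.
\]
For $B\subset\cK$ let $X_B=\sum_{k\in B}a_kf_k$ and $\overline X_B=\sum_{k\in B}\bar a_kf_k$. We omit the subscript when $B=\cK$. Thus $X$ has the sign of the polynomial, and $\overline X$ is its truncated version.

From now on, in statements which cover both ensembles, $(\phi,Y,\theta)$ stands for $(\phi,Y,\theta_m)$ or $(\hat\phi,\widehat Y,\hat\theta_m)$, as appropriate.

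\begin{theorem}\label{general}
Let $m\ge1$, and let $\cR\subset\cM$ be relatively open, with area $|\cR|$ and with boundary of area zero. The following hold in both ensembles.

\textup{(a)} Let $\cE_n(\cR,\delta)$ be the event that the set $T\cR\cap\{\xi(x):\overline X(x)<-\delta\}$ can be covered by at most $\delta T^m$ unit balls. For any positive $\delta_n\to0$,
\[
\PP\bigl(\cE_n(\cR,\delta_n)\bigr)\le\exp\bigl\{-(2^m\theta|\cR|+o(1))T^m\bigr\}.
\]

\textup{(b)} There are a constant $C$ and nonrandom sets $B_n\subset\cK$, containing the vertices $ne_0,\dots,ne_m$ and all $k$ with $z_k\in T\cR$, such that
\[
\PP\Bigl(X_{B_n}>0\text{ over }T\cR,\ \ \inf_{\cX}X_{B_n}\ge-C,\ \ \max_v|a_{ne_v}|\le C\Bigr)\ge\exp\bigl\{-(2^m\theta|\cR|+o(1))T^m\bigr\}.
\]
\end{theorem}

For $\cR=\cM$, part (b) is a lower bound on the probability that the polynomial is positive definite.

\subsection{Theorem \ref{main}: proof outline}
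Near a typical point of $T\cM$, the restrictions of $X$ to the $2^m$ orthants of $\R\mathrm P^m$ look like independent copies of $Y$. In the Kac case $\cM$ consists of $m+1$ unit cubes, one for each vertex monomial $x_v^n$. This suggests \eqref{universal}. The order $(\log n)^m$ is the one found for lower tails of the Brownian sheet in \cite{LS}.

There is a competing way to stay positive. Over the point $Tt$ of the $v$th cube, the typical size of $Q_n$ is $n^{\sum_{i\ne v}t_i/2}$. A coefficient $n^{\tau/2}$ at $x_v^n$ therefore fixes the sign on the part $\{\sum_{i\ne v}t_i<\tau\}$ of that cube, in all orthants at once. It costs $I_n(\tau)$, and it leaves the volume $V_m(\tau)$ to be paid for at the Gaussian rate. Formula \eqref{formula} says that no other strategy does better.

To prove Theorem \ref{general} we split the coefficients into independent groups, according to a tiling of $T\cM$ by large cubes, and apply the central limit theorem to each group. For $m=1$ such a splitting is used in \cite{GM}. The main difficulty is the lower bound. Positivity in all orthants is not a monotone event, and Slepian's inequality, on which \cite{DM} relies, is not available for the polynomial itself. Moreover, for $m\ge2$ the approximation by $Y$ fails along whole faces of $T\cM$, whose size grows with $n$. We require each group to be positive with a margin which absorbs the influence of all the others. Along the faces we create this margin by tilting the coefficients of the even monomials. Near the vertices there are too few coefficients for a tilt, so we prescribe them, as \cite{DPSZ} does for $m=1$. This calls for a polynomial with only two coefficient values which dominates a fixed multiple of the sum of the absolute values of its terms. It is built in the proof of Lemma \ref{seed}.

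Section \ref{s2} contains the Gaussian estimates. Theorem \ref{general} is proved in Section \ref{s3} from three lemmas, whose proofs are in Section \ref{s4}. The remaining results are deduced in Section \ref{s5}. Positive constants $c,C$ may change from line to line. Unless indicated otherwise, they depend only on $m$ and the law of $a$.

\section{Proof of Lemma \ref{exponent} and Gaussian estimates}\label{s2}

For $D\subset\R^m$ let $Y^D(t)=\int_D\phi(t-s)\,dW_s$. Both kernels in \eqref{kernels} are positive. By Slepian's inequality, events of the form $\{Y^D>g\text{ on }J\}$ are therefore positively correlated (see \cite{AT} for this and for the Borell--TIS inequality).

The derivatives of $\phi$ of order at most $m$ are bounded by $Ce^{-|t|/2}$. The Sobolev and Borell--TIS inequalities then give, for any unit cube $J$ at distance $d\ge0$ from $D$,
\begin{equation}\label{gtail}
\PP\Bigl(\sup_J|Y^D|>ue^{-2d/5}\Bigr)\le Ce^{-cu^2},\qquad u>0.
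\end{equation}
The Cameron--Martin formula and H\"older's inequality give, for any measurable $E$ of positive probability and $h\in L^2(\R^m)$,
\begin{equation}\label{shift}
\Bigl|\sqrt{-\log\PP(W\in E)}-\sqrt{-\log\PP(W+h\in E)}\Bigr|\le\|h\|_2/\sqrt2.
\end{equation}
Suppose that $D$ contains a unit cube within distance $R$ of $J$. Taking for $h$ a large multiple of the indicator of that cube, we get from \eqref{gtail} and \eqref{shift} that
\begin{equation}\label{local}
\PP(Y^D>A\text{ on }J)\ge c(A,R)>0.
\end{equation}

\begin{proof}[Proof of Lemma \ref{exponent}]
Let $P(L)=\PP(Y>0\text{ on }[0,L]^m)$. By positive correlation, $P(L')\ge P(L)^{\lceil L'/L\rceil^m}$. Hence $-L^{-m}\log P(L)$ converges to its infimum, which is finite by \eqref{local}.

To see that the limit is positive we use an eigenvalue bound as in \cite[Section 2.1]{DM}. On a sufficiently sparse lattice the correlation matrix of $Y$ has off-diagonal row sums at most $1/2$, so its spectrum lies in $[1/2,3/2]$. Bounding the Gaussian density, we find that $Y$ is positive at $N$ given lattice points with probability at most $(\sqrt3/2)^N$.

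Finally, adding $C|\delta_L|1_{[-1,L+1]^m}$ to $W$ raises $Y$ by at least $|\delta_L|$ on $[0,L]^m$. This shift has norm $o(L^{m/2})$, so by \eqref{shift} the level $\delta_L$ does not affect the limit.
\end{proof}

For an integer $L$, let $\Lambda=[0,L]^m$ and $\Lambda^\circ=[\sqrt L,L-\sqrt L]^m$. Given $A,R\ge1$, define
\begin{equation}\label{gdef}
g(t)=\begin{cases}Ae^{-\dist(t,\Lambda^c)/8},&\dist(t,\Lambda)\le R,\\-e^{-\dist(t,\Lambda)/3},&\dist(t,\Lambda)>R.\end{cases}
\end{equation}

\begin{lemma}\label{gauss}
For fixed $A$ and $R$, as $L\to\infty$,
\begin{align}
\PP(Y^\Lambda\ge-1/L\text{ on }\Lambda^\circ)&\le e^{-(\theta+o(1))L^m},\label{gup}\\
\PP(Y^\Lambda>g\text{ on }\R^m)&\ge e^{-(\theta+o(1))L^m}.\label{glow}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{gtail} with $D=\Lambda^c$, we have $\sup_{\Lambda^\circ}|Y-Y^\Lambda|\le1/L$ outside an event of probability at most $CL^m\exp(-cL^{-2}e^{4\sqrt L/5})$. Lemma \ref{exponent} thus gives \eqref{gup}. It also gives
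\[
\PP(Y^\Lambda>1/L\text{ on }\Lambda^\circ)\ge e^{-(\theta+o(1))L^m},
\]
and $g<1/L$ on $\Lambda^\circ$ for large $L$.

Cover the rest of $\R^m$ by unit lattice cubes. On a cube at distance $d\ge R'$ from $\Lambda$, where $R'>R$ is a large constant, \eqref{gtail} shows that $Y^\Lambda>g$ fails with probability at most $C\exp(-ce^{2d/15})\le1/2$. These failure probabilities sum to $O(L^{m-1})$. There are $O(L^{m-1/2})$ other cubes. On each of them $Y^\Lambda>A\ge g$ with probability bounded below, by \eqref{local}. Positive correlation now gives \eqref{glow}.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{s3}

\subsection{Three lemmas}
For $x\in\cX$ and $B\subset\cK$, let $d(x,B)=\min_{k\in B}|\xi(x)-z_k|$. A \emph{cell} is a half-open unit cube of $\Z^{m+1}$ which meets $T\cM$. There are at most $CT^m$ cells. A \emph{block} is a set of indices whose positions lie in one cell. We call $k$ \emph{even} if all its coordinates are even, in which case $f_k\ge0$.

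The first lemma says that $f_k$ is concentrated over a bounded neighborhood of $z_k$, where it is of size at most $CN_k^{-1/2}$.

\begin{lemma}\label{basic}
There are constants $C,c_0,R_0>0$, depending only on $m$, such that the following hold for large $n$.

\textup{(a)} For every block $B$, every $k\in\cK$ and every $x\in\cX$,
\begin{equation}\label{count}
\sum_{k\in B}N_k^{-1}\le C,\qquad N_kf_k(x)^2\le Ce^{-|\xi(x)-z_k|^\gamma}.
\end{equation}

\textup{(b)} For every $x\in\cX$,
\begin{equation}\label{drift}
\sum_{k\text{ even},\ |z_k-\xi(x)|\le R_0}N_k^{-1/2}f_k(x)\ge c_0.
\end{equation}

\textup{(c)} For every block $B$ there are vectors $\mathbf v_k$, $k\in B$, in a Hilbert space, with $\|\mathbf v_k\|^2\le C/N_k$, such that for all real $(b_k)$ and all $x\in\cX$,
\begin{equation}\label{hilbert}
\Bigl|\sum_{k\in B}b_kf_k(x)\Bigr|\le e^{-d(x,B)/3}\Bigl\|\sum_{k\in B}b_k\mathbf v_k\Bigr\|.
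\end{equation}

\textup{(d)} In the Kac case, $\EE\sup_{x\in\cX}|\sum_{k\in B}a_kx^k|^2\le CT^m|B|$ for every $B\subset\cK$.
\end{lemma}

The second lemma provides the tiling and the local Gaussian limit.

\begin{lemma}\label{tiles}
Fix $L$. For large $n$ there is a family of maps $\psi:\{t\in\R^m:|t|\le T^{1/4}\}\to T\cM$ with the following properties, in which all limits are uniform over the family.

\textup{(a)} The sets $\psi([0,L)^m)$ are disjoint, and the rest of $T\cM$ meets $o(T^m)$ cells.

\textup{(b)} We have $|\psi(t)-\psi(t')|=(1+o(1))|t-t'|$, and the image of $\psi$ contains all points of $T\cM$ within distance $T^{1/4}/2$ of $\psi(0)$. For bounded $t$, the point $\psi(t)$ is within $o(1)$ of some $z_k$.

\textup{(c)} Let $S=\{k:z_k\in\psi([0,L)^m)\}$. Let $x(s,t)$ be the point of $\cX$ over $\psi(t)$ with sign vector $s$, where $s$ runs through $2^m$ representatives of $\{\pm1\}^{m+1}/\pm$. Then the fields $t\mapsto X_S(x(s,t))$ converge jointly in law, for locally uniform convergence, to $2^m$ independent copies of $Y^\Lambda$. The same holds for $\overline X_S$.
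\end{lemma}

We call the sets $S$ \emph{tiles}, and $\psi(\Lambda^\circ)$ the \emph{core} of $S$. Since $n$ is even, $f_k(-x)=f_k(x)$, so part (c) describes $X_S$ at all points over $\psi(t)$. Each set $\psi([0,L)^m)$ has area $(1+o(1))L^m$ and diameter at most $CL$. Hence a cell meets at most $C$ of them, with $C$ independent of $L$.

Given a constant $C_1\ge1$, call $G\subset\cK$ \emph{good} if
\begin{equation}\label{good}
\begin{aligned}
X_G(x)&\ge-e^{-d(x,G)/4}&&\text{for all }x\in\cX,\\
X_G(x)&>C_1e^{-d(x,\cK\setminus G)/8}&&\text{whenever }d(x,G)\le R_0.
\end{aligned}
\end{equation}
The third lemma concerns the \emph{corners} $D_v=\{k\in\cK:k_i\le r\text{ for all }i\ne v\}$, $0\le v\le m$.

\begin{lemma}\label{seed}
For every $C_1$ there are arbitrarily large $r$ such that
\[
\liminf_{n\to\infty}\PP\bigl(D_v\text{ is good and }|a_{ne_v}|\le C\bigr)>0.
\]
\end{lemma}

\subsection{Upper bound: proof of part (a)}
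Fix a large $L$. Cut each tile, and also the set of indices lying in no tile, into blocks according to the cells. This partitions $\cK$ into at most $CT^m$ blocks. For each of them let $M_B=\|\sum_{k\in B}\bar a_k\mathbf v_k\|$.

We first show that $\EE e^{M_B}\le C$. Since $|\EE\bar a_k|\le N_k^{-1/2}$, the mean of $\sum_{k\in B}\bar a_k\mathbf v_k$ has norm at most $C$, by \eqref{count}. The centered summands $\eta_k$ satisfy $\|\eta_k\|\le C$ and $\sum_k\EE\|\eta_k\|^2\le C$. It remains to apply the inequality of Pinelis and Sakhanenko \cite{PiS}: for independent centered vectors in a Hilbert space,
\[
\EE\cosh\Bigl\|\sum_k\eta_k\Bigr\|\le\prod_k\EE\bigl[e^{\|\eta_k\|}-\|\eta_k\|\bigr].
\]
The $M_B$ are independent. So there is a constant $C_2$, independent of $L$, such that
\begin{equation}\label{sumM}
\PP\Bigl(\sum_BM_B>C_2T^m\Bigr)\le\exp\{-2^m\theta|\cM|T^m\}.
\end{equation}

Let $d(S,B)$ be the distance from the core of a tile $S$ to the positions of $B$. If $B\not\subset S$, then $d(S,B)\ge\sqrt L/2$ for large $n$. By \eqref{hilbert}, over the core of $S$ we have
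\[
|\overline X-\overline X_S|\le\Delta_S:=\sum_{B\not\subset S}e^{-d(S,B)/3}M_B.
\]
For each $B$ we have $\sum_Se^{-d(S,B)/6}\le C$, and hence $\sum_S\Delta_S\le Ce^{-\sqrt L/12}\sum_BM_B$. Outside the event in \eqref{sumM}, at most $CLe^{-\sqrt L/12}T^m$ tiles therefore have $\Delta_S>1/(2L)$.

There are $(|\cR|+o(1))(T/L)^m$ tiles whose cores lie in $T\cR$. On $\cE_n(\cR,\delta_n)$, for all but $o(T^m)$ of them $\overline X\ge-\delta_n\ge-1/(2L)$ over the core. Thus on $\cE_n(\cR,\delta_n)$, and outside the event in \eqref{sumM}, the event
\[
F_S=\{\overline X_S\ge-1/L\text{ over the core of }S\}
\]
occurs for at least $(|\cR|-\varepsilon_L)(T/L)^m$ tiles. Here and below $\varepsilon_L$ denotes a nonrandom quantity tending to zero as $L\to\infty$.

The events $F_S$ are independent. By Lemma \ref{tiles}(c) and \eqref{gup}, for large $n$ each has probability at most $\exp\{-(2^m\theta-\varepsilon_L)L^m\}$. There are at most $2^{C(T/L)^m}$ sets of tiles. A union bound gives
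\[
\limsup_{n\to\infty}T^{-m}\log\PP\bigl(\cE_n(\cR,\delta_n)\bigr)\le CL^{-m}-(2^m\theta-\varepsilon_L)(|\cR|-\varepsilon_L).
\]
Letting $L\to\infty$ proves part (a).\qed

\subsection{Lower bound: proof of part (b)}
Given $r$ and $L$, the corners and tiles are disjoint for large $n$ (the tiles constructed in Section \ref{s4} stay far from the boundary of $T\cM$). Call an index \emph{spare} if it lies in no corner and no tile, and cut the spare indices into blocks according to the cells. By Lemma \ref{tiles}(a) there are $o(T^m)$ spare blocks. We \emph{keep} a tile if one of its positions is within distance $R_0$ of $T\cR$. At most $(|\cR|+o(1))(T/L)^m$ tiles are kept. Let $B_n$ be the union of the corners, the kept tiles and the spare blocks. We refer to these disjoint sets as \emph{groups}.

We choose the constants in the following order. By Lemma \ref{basic} there is $C_0$ with $4\sum_{k\in B}\|\mathbf v_k\|^2\le C_0^2$ for every block. At most $C(1+u)^{m+1}$ groups satisfy $d(x,G)\le u$. So there is $C_1\ge1$, independent of $r$ and $L$, such that
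\begin{equation}\label{sumtail}
(1+C_0)\sum_{G:\,d(x,G)\ge u}e^{-d(x,G)/4}\le C_1e^{-u/8}\qquad(x\in\cX,\ u\ge0).
\end{equation}
We use this $C_1$ in \eqref{good}. Set
\[
\mu_k=\frac{2C_1}{c_0}\,N_k^{-1/2}\,1_{\{k\text{ even}\}},\qquad h(y)=\frac{\operatorname{sgn}y-\EE\operatorname{sgn}a}{\EE|a|}.
\]
The function $h$ is bounded, with $\EE h(a)=0$ and $\EE[ah(a)]=1$. Outside the corners $N_k\ge\sqrt r$. We fix $r$ as in Lemma \ref{seed}, so large that $\mu_k\|h\|_\infty\le1$ for all spare $k$.

\smallskip
\emph{Spare blocks.} For a spare block $B$ let
\[
H_B=\Bigl\{\Bigl\|\sum_{k\in B}(a_k-\mu_k)\mathbf v_k\Bigr\|\le C_0\Bigr\}.
\]
Let $\widetilde\PP$ have density $\prod_{k\in B}(1+\mu_kh(a_k))$ with respect to $\PP$. Under $\widetilde\PP$ the $a_k$ are independent, with means $\mu_k$ and variances at most $2$. Hence $\widetilde\PP(H_B)\ge1/2$ by Chebyshev's inequality. By Cauchy--Schwarz and \eqref{count},
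\begin{equation}\label{spare}
\tfrac14\le\PP(H_B)\prod_{k\in B}\bigl(1+\mu_k^2\|h\|_\infty^2\bigr)\le C\,\PP(H_B).
\end{equation}
On $H_B$, inequality \eqref{hilbert} gives
\begin{equation}\label{spare2}
X_B(x)\ge\sum_{k\in B}\mu_kf_k(x)-C_0e^{-d(x,B)/4},
\end{equation}
and every term $\mu_kf_k(x)$ is nonnegative.

\smallskip
\emph{Tiles.} Take $A=2C_1$ and $R=R_0+1$ in \eqref{gdef}, and let $R'$ be large. Applying \eqref{hilbert} and Markov's inequality to the blocks of a tile $S$, we see that the first line of \eqref{good} holds for all $x$ with $d(x,S)\ge R'$, except with probability $CL^me^{-R'/12}$.

The remaining points $x$ lie over $\psi(t)$ with $t$ in a fixed compact set. There, by Lemma \ref{tiles}(b),
\[
d(x,S)=\dist(t,\Lambda)+o(1),\qquad d(x,\cK\setminus S)=\dist(t,\Lambda^c)+o(1).
\]
So for large $n$ both lines of \eqref{good} follow at these points from $X_S(x(s,t))>g(t)$. Since $g$ is upper semicontinuous, this is an open condition. Lemma \ref{tiles}(c), followed by $R'\to\infty$, gives
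\begin{equation}\label{tilegood}
\liminf_{n\to\infty}\ \min_S\PP(S\text{ is good})\ge\PP(Y^\Lambda>g\text{ on }\R^m)^{2^m}\ge e^{-(2^m\theta+\varepsilon_L)L^m},
\end{equation}
where we used \eqref{glow}.

\smallskip
\emph{Conclusion.} Suppose that the events of Lemma \ref{seed} hold for all corners, that all kept tiles are good, and that $H_B$ holds for all spare blocks. These events are independent. By \eqref{spare} and \eqref{tilegood}, their intersection has probability at least
\[
\exp\bigl\{-\bigl((2^m\theta+\varepsilon_L)|\cR|+o(1)\bigr)T^m\bigr\}.
\]
On this intersection $X_{B_n}\ge-C_1$ everywhere, by \eqref{good}, \eqref{sumtail} and \eqref{spare2}.

Now let $\xi(x)\in T\cR$. Suppose first that $d(x,G)\le R_0$ for a corner or tile $G$; such a tile is kept. By \eqref{sumtail} the other groups contribute at least $-C_1e^{-d(x,\cK\setminus G)/8}$, so $X_{B_n}(x)>0$ by the second line of \eqref{good}. If there is no such $G$, then all indices positioned within $R_0$ of $\xi(x)$ are spare. In that case \eqref{drift} and \eqref{spare2} give $X_{B_n}(x)\ge2C_1-C_1>0$.

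Letting $L\to\infty$ sufficiently slowly with $n$ proves part (b).\qed

\section{Proofs of Lemmas \ref{basic}--\ref{seed}}\label{s4}

Let $\pi_\lambda(l)=e^{-\lambda}\lambda^l/l!$. In the Kostlan case $f_k(x)^2$ is a multinomial probability, so
\begin{equation}\label{poisson}
f_k(x)^2=\frac1{\pi_n(n)}\prod_{i=0}^m\pi_{\xi_i(x)^2}(k_i).
\end{equation}
In that case we also have $\pi_n(n)\asymp n^{-1/2}$ and $N_k\asymp n^{-1/2}\prod_{i=0}^m(1+z_{k,i})$. In the Kac case $N_k=n^{-1}\exp(\sum_iz_{k,i})$.

\begin{proof}[Proof of Lemma \ref{basic}]
(a) Within a block, and for a fixed value of $v(k)$, each coordinate $k_i$ with $i\ne v(k)$ takes at most $C(k_i\vee1)^{1/\gamma}$ values. The numbers $k_i\vee1$ are comparable over this range, and these $m$ coordinates determine $k$. This gives the first bound.

In the Kostlan case the second bound follows from \eqref{poisson} and
\[
\pi_\lambda(l)\le(l\vee1)^{-1/2}e^{-(\sqrt l-\sqrt\lambda)^2}.
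\]
The last inequality comes from Stirling's formula and $\log u\ge2(1-u^{-1/2})$.

In the Kac case we prove more. For $x\in\cX$ consider the polydisc
\[
U_x=\{y\in\mathbb C^{m+1}:|y_i-x_i|<\tfrac12e^{-\xi_i(x)}\text{ for all }i\}.
\]
There $|y_i|\le1+\frac1n-\frac12e^{-\xi_i}$, where $\xi=\xi(x)$. Hence
\begin{equation}\label{monomial}
|y^k|^2\le e^2\exp\Bigl(-\sum_ik_ie^{-\xi_i}\Bigr),\qquad y\in U_x.
\end{equation}
Put $u_i=z_{k,i}-\xi_i$ and $F_{k,x}(y)=y^k/\sigma(x)$. Since $k_i\ge e^{z_{k,i}}/(m+1)-1$, on $U_x$ we have
\[
N_k|F_{k,x}(y)|^2\le C\prod_i\exp\Bigl(u_i-\frac{e^{u_i}}{m+1}\Bigr).
\]
Each factor is at most $Ce^{-|u_i|}$, so
\begin{equation}\label{complex}
\sup_{y\in U_x}N_k|F_{k,x}(y)|^2\le Ce^{-|\xi(x)-z_k|}.
\end{equation}
Taking $y=x$ completes the proof of (a).

(b) Choose $v$ with $|x_v|$ maximal. We specify a set of even values for each $k_i$, $i\ne v$. Then $k_v$ is determined, and it is even because $n$ is.

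In the Kac case let $\lambda_i=e^{\xi_i}\le n$. Take $k_i=0$ if $\lambda_i\le16m$. Otherwise take any even $k_i\in[\lambda_i/(8m),\lambda_i/(4m)]$. Then $v(k)=v$ and $|z_k-\xi|\le C$. Since $|x_i|\ge1-1/\lambda_i$, we have $x^k\ge c$. Both $N_k$ and the number of these $k$ are comparable to $\prod_{i\ne v}\lambda_i=\sigma(x)^2$, and \eqref{drift} follows.

In the Kostlan case take $k_i=0$ if $\xi_i\le2$. Otherwise take any even $k_i\in[\xi_i^2,\xi_i^2+\xi_i]$. Then $|k_v-\xi_v^2|\le C\sqrt n\le C\xi_v$, so $|z_k-\xi|\le C$. By Stirling's formula, $\pi_{\xi_i^2}(k_i)\ge c/(1+\xi_i)$ for all $i$. Hence $f_k(x)^2\ge c/N_k$ by \eqref{poisson}. Both $N_k$ and the number of these $k$ are comparable to $\prod_{i\ne v}(1+\xi_i)$, and \eqref{drift} follows again.

(c) In the Kostlan case put $F_{k,x}(y)=\binom nk^{1/2}y^k$ on the $m$-dimensional complex ball
\[
U_x=\{x+\zeta:\ \zeta\in\mathbb C^{m+1},\ \zeta\cdot x=0,\ |\zeta|<n^{-1/2}\}.
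\]
For $y\in U_x$ we have $1\le|y|^{2n}\le e$, and the point $x'=(|y_i|/|y|)_i$ of $S^m$ satisfies $|\xi(x')-\xi(x)|\le2$. As $|F_{k,x}(y)|=|y|^nf_k(x')$, part (a) shows that \eqref{complex} holds here too.

The rest of the argument covers both ensembles. Take a maximal $\frac1{10}$-separated subset of $T\cM$, and let $\mathcal N$ be the set of points of $\cX$ over it. At most $C$ points of $\mathcal N$ lie over each cell. Every $x'\in\cX$ shares a closed orthant with some $x\in\mathcal N$ for which $|\xi(x')-\xi(x)|\le\frac1{10}$. For this $x$,
\begin{equation}\label{rep}
f_k(x')=\omega\,F_{k,x}(y)\qquad\text{for all }k,
\end{equation}
where $0<\omega\le C$ and $y$ lies in the concentric copy of $U_x$ of half the size. Indeed, in the Kac case $y=x'$ and $\omega=\sigma(x)/\sigma(x')$. In the Kostlan case $y=x'/(x'\cdot x)$ and $\omega=(x'\cdot x)^n$.

Give $U_x$ its normalized Lebesgue measure. By the mean value inequality for holomorphic functions,
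\[
\Bigl|\sum_kb_kf_k(x')\Bigr|\le C\Bigl\|\sum_kb_kF_{k,x}\Bigr\|_{L^2(U_x)}.
\]
Thus \eqref{hilbert} holds for the vectors
\[
\mathbf v_k=\bigl(Ce^{d(x,B)/3}F_{k,x}\bigr)_{x\in\mathcal N}\in\bigoplus_{x\in\mathcal N}L^2(U_x).
\]
By \eqref{complex}, $N_k\|\mathbf v_k\|^2\le C\sum_{x\in\mathcal N}e^{-d(x,B)/3}\le C$.

(d) By the same mean value inequality, the expectation is at most $C\sum_{x\in\mathcal N}\sum_{k\in B}\|y^k\|^2_{L^2(U_x)}$. Now use \eqref{monomial} and $|\mathcal N|\le CT^m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tiles}]
Cut each of the $m+1$ faces of $\{t\in[0,1]^{m+1}:\max_it_i=1\}$ into congruent cubes of side $1/\lceil\sqrt T\rceil$, and discard the cubes which touch the boundary of their face. In the Kostlan case project the others radially onto the sphere, which is a bi-Lipschitz map. Then dilate by $T$. This gives disjoint patches of $T\cM$ of diameter at most $C\sqrt T$. In each patch take the exponential map of $T\cM$ at one of its points; in the Kac case this is a translation. Keep those cubes of $L\Z^m$ whose images lie in the patch, and let the maps $\psi$ be the exponential map recentered at their corners.

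The uncovered part of $T\cM$ lies in the discarded patches or within $CL$ of the boundary of a patch. So it meets $O(LT^{m-1/2})$ cells, which is (a). The first two claims in (b) hold because $T\cM$ is flat, or a sphere of radius $T$, within distance $c\sqrt T$ of each patch.

Write $t_k=\psi^{-1}(z_k)$. We claim that there are weights $\nu_k>0$ such that, uniformly for bounded $t$ and $t_k$,
\begin{equation}\label{llt}
f_k(x(s,t))=s^k\sqrt{\nu_k}\,\bigl(\phi(t-t_k)+o(1)\bigr),\qquad\nu_k\to0,
\end{equation}
and such that, for each of the $2^m$ classes of $\cK$ modulo $2$, the sum of $\nu_k\delta_{t_k}$ over the class converges vaguely to $2^{-m}$ times Lebesgue measure. This also implies the last claim in (b).

In the Kac case, suppose that the patch lies in the face $t_v=1$. For the relevant $k$ and all $i\ne v$ we have $k_i\to\infty$ and $k_i=o(n)$, while $\log|x_i|=-(1+o(1))e^{-\xi_i}$. So \eqref{llt} holds with $\nu_k=1/N_k=\prod_{i\ne v}k_i^{-1}$. The vague convergence is a Riemann sum approximation in the variables $\log k_i$.

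In the Kostlan case, let $\xi^0=\psi(0)$. All its coordinates tend to infinity. For bounded $t_k$, the vector $z_k-\xi^0$ differs by $o(1)$ from
\[
\bigl((k_i-(\xi^0_i)^2)/(2\xi^0_i)\bigr)_{0\le i\le m}.
\]
These vectors run through a translate of a lattice in the tangent space at $\xi^0$. The lattice is generated by the vectors $e_i/(2\xi^0_i)-e_0/(2\xi^0_0)$, whose lengths tend to zero, and the classes modulo $2$ are the cosets of its double. This gives the vague convergence, with $\nu_k=\nu$ the covolume of the lattice. By \eqref{poisson} and Stirling's formula, $f_k^2=(1+o(1))\nu'e^{-2|t-t_k|^2}$, with $\nu'$ independent of $k$ and $t$. Now $\sum_kf_k^2=1$, and by \eqref{count} the distant indices contribute uniformly little to this sum. Hence $\nu'/\nu\to(2/\pi)^{m/2}$, which is \eqref{llt}.

For $s\ne\pm s'$ the character $k\mapsto s^k(s')^k$ sums to zero over the classes modulo $2$. So by the claim, the covariances of the fields $X_S(x(s,\cdot))$ converge to those of independent copies of $Y^\Lambda$. Since $\nu_k\to0$, Lindeberg's theorem gives convergence of the finite-dimensional distributions. For tightness use \eqref{rep}. The holomorphic functions $\sum_{k\in S}a_kF_{k,x}$ have bounded second moments in $L^2(U_x)$, by \eqref{count} and \eqref{complex}. Cauchy's estimates then bound the Lipschitz constants of our fields on compact sets, in probability. The argument applies to any sequence of tiles, so the convergence is uniform over the family.

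Finally, $\min_{k\in S}N_k\to\infty$, and therefore
\[
\PP(X_S\ne\overline X_S)\le\sum_{k\in S}N_k^{-1}\,\EE\bigl[a^2;\,a^2>N_k\bigr]\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{seed}]
Let $w_l=1$ in the Kac case and $w_l=(l!)^{-1/2}$ in the Kostlan case. Choose $\alpha,\beta>0$ such that $\alpha$ and $-\beta$ lie in the support of $a$. Fix an odd $q\ge3$ so large that
\begin{equation}\label{qchoice}
\alpha+\beta-\beta(1-1/q)^{-m}\ge\alpha/2.
\end{equation}
Then fix $l_0\ge q$ such that $w_{l-j}w_{l+j}\ge w_l^2/4$ whenever $l>l_0$ and $|j|<q$. Let $r$ be a large multiple of $2q$, and set
\[
E=\{l:\ l_0<l<r,\ l\equiv q\ (\mathrm{mod}\ 2q)\},\qquad U(y)=\sum_{l=0}^rw_ly^l,\qquad V(y)=\sum_{l\in E}w_ly^l.
\]
All elements of $E$ are odd. The constants in this proof do not depend on $r$.

\smallskip
\emph{Step 1: one variable.} Write $u_l=w_l|y|^l$. We show that for all real $y$,
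\begin{equation}\label{onevar}
U(y)>0,\qquad V(y)\le U(y)/q,\qquad U(y)-V(y)\ge c\sum_{l=0}^ru_l.
\end{equation}
Let $y\ge0$. For $l\in E$ and $0<j<q$, the arithmetic--geometric mean inequality gives $u_{l-j}+u_{l+j}\ge u_l$. Hence $\sum_{|j|<q}u_{l+j}\ge qu_l$. These ranges of summation are disjoint and lie in $[0,r]$, so $V\le U/q$. The other two claims follow at once.

Let $y<0$, so that $-V=\sum_{l\in E}u_l\ge0$. In the Kac case $U=(1+|y|^{r+1})/(1+|y|)$. In the Kostlan case we use the known fact that $\sqrt{l!}=\EE Z^l$ for a positive random variable $Z$, which holds because the logarithm of an exponential variable is infinitely divisible (see \cite{B}). As $r$ is even, Taylor's theorem gives
\[
U(y)=\EE\sum_{l=0}^r\frac{(yZ)^l}{l!}\ge\EE e^{yZ}.
\]
In both cases $U>0$, with a lower bound on compact sets which is uniform in $r$. The first two claims follow. So does the third for $|y|\le y_0$, where $y_0=1/2$ in the Kac case and $y_0$ is any constant in the Kostlan case.

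Put $y_1=2$ in the Kac case and $y_1=2\sqrt r$ in the Kostlan case. If $|y|\ge y_1$, then $u_l\ge2u_{l-1}$ for all $l\le r$, so $U\ge u_r/2\ge\frac14\sum_lu_l$.

For $y_0\le|y|\le y_1$ it suffices to show that $\sum_lu_l\le C\sum_{l\in E}u_l$. In the Kac case this holds because $u_l/u_{l-1}\in[\frac12,2]$ and every $l\le r$ is within $l_0+2q$ of $E$. In the Kostlan case let $J=\{l\le r:y^2/16\le l\le16y^2\}$. The ratio $u_l/u_{l-1}=|y|/\sqrt l$ lies in $[\frac14,4]$ on $J$, exceeds $4$ below $J$, and is less than $\frac14$ above $J$. So $J$ carries at least half of $\sum_lu_l$. Also, $J$ contains all integers in $[y^2/16,y^2/4]$. If $y_0$ is large, every $l\in J$ is therefore within $2q$ of $E\cap J$. This proves \eqref{onevar}.

\smallskip
\emph{Step 2: the coefficients.} For $k\in D_v$, let $a_k^*=-\beta$ if $k_i\in E$ for some $i\ne v$, and let $a_k^*=\alpha$ otherwise. In what follows, products run over $i\ne v$. By \eqref{onevar} we have $0<U\le(1-1/q)^{-1}(U-V)$. So by \eqref{qchoice}, for all real $(y_i)_{i\ne v}$,
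\begin{align*}
\sum_{k\in D_v}a_k^*\prod_iw_{k_i}y_i^{k_i}&=(\alpha+\beta)\prod_i(U-V)(y_i)-\beta\prod_iU(y_i)\\
&\ge\frac\alpha2\prod_i(U-V)(y_i)\ \ge\ c_1\sum_{k\in D_v}\prod_iw_{k_i}|y_i|^{k_i}.
\end{align*}
Let $x_v\ne0$. In the Kac case $f_k(x)=\sigma(x)^{-1}x_v^n\prod_iy_i^{k_i}$ with $y_i=x_i/x_v$. In the Kostlan case, for $k\in D_v$, we have $f_k(x)=(1+o(1))x_v^n\prod_iw_{k_i}y_i^{k_i}$ with $y_i=\sqrt n\,x_i/x_v$, and the factor $1+o(1)$ does not depend on $x$. Recall that $x_v^n>0$. It follows that for large $n$, on the event
\[
\{|a_k-a_k^*|\le c_1/4\text{ for all }k\in D_v\},
\]
we have
\begin{equation}\label{dominate}
X_{D_v}(x)\ge\frac{c_1}2\sum_{k\in D_v}|f_k(x)|\qquad(x\in\cX).
\end{equation}
When $x_v=0$ both sides vanish. This event has a positive probability which does not depend on $n$. On it $|a_{ne_v}|\le C$, and the first line of \eqref{good} holds.

\smallskip
\emph{Step 3: the margin.} Let $d(x,D_v)\le R_0$, and put $\xi_*=\max_{i\ne v}\xi_i(x)$. We claim that for large $n$,
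\begin{equation}\label{margin}
\sum_{k\in D_v}|f_k(x)|\ge c\,(1+\xi_*)^{1/2}.
\end{equation}
In the Kac case $|x_v|=1$ and $e^{\xi_i}\le e^{R_0}r$ for $i\ne v$. The sum is the product of the factors $e^{-\xi_i/2}\sum_{l\le r}|x_i|^l\ge ce^{\xi_i/2}$. In the Kostlan case $\xi_i\le\sqrt r+R_0$ for $i\ne v$, and the sum is $1+o(1)$ times the product of the factors $\sum_{l\le r}\pi_{\xi_i^2}(l)^{1/2}$. Each factor is at least $c(1+\xi_i)^{1/2}$. To see this, use the term $l=0$ if $\xi_i\le2R_0+4$, and otherwise the terms with $\xi_i-R_0-1\le\sqrt l\le\xi_i-R_0$. This proves \eqref{margin}.

By \eqref{dominate} and \eqref{margin}, $X_{D_v}(x)\ge c_2(1+\xi_*)^{1/2}$. This exceeds $C_1$ when $\xi_*\ge R_1:=(C_1/c_2)^2$. When $\xi_*<R_1$ we have $d(x,\cK\setminus D_v)\ge\log r-R_1$, so $C_1e^{-d(x,\cK\setminus D_v)/8}<c_2$ once $r$ is large. In both cases the second line of \eqref{good} holds.
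\end{proof}

\section{Proofs of the main results}\label{s5}

The polynomial has no real zero exactly when $X>0$ on $\cX$ or $X<0$ on $\cX$. Our hypotheses and bounds are unchanged when $a$ is replaced by $-a$. For upper bounds it therefore suffices to treat the event $\{X>0\}$.

\subsection{Proof of Theorem \ref{main}}
Let $\Omega_n$ be the event that at most $T^{m+1}$ indices have $a_k\ne\bar a_k$, and that $\max_k|a_k|\le\exp(T^{m+1})$. By \eqref{count},
\[
\sum_k\PP(a_k\ne\bar a_k)\le\sum_kN_k^{-1}\le CT^m.
\]
Chernoff's and Chebyshev's inequalities thus give $\PP(\Omega_n^c)\le\exp(-T^{m+1}/2)$ for large $n$. This is negligible in all that follows.

For $0<u<1$, let $\cK_v(u)=\{k\in\cK:k_i\le n^u\text{ for all }i\ne v\}$. For large $n$ this set is contained in $\cK_v:=\{k:v(k)=v\}$. Fix $u'<u$, and suppose that $\xi_i(x)\le u'T$ for all $i\ne v$. Then $\sigma(x)^2=\exp\sum_{i\ne v}\xi_i(x)\ge1$. By \eqref{monomial}, $|x^k|\le C\exp(-n^{u-u'}/2)$ for $k\notin\cK_v(u)$. Hence for such $x$, on $\Omega_n$ and for large $n$,
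\begin{equation}\label{trunc}
|X(x)-\overline X(x)|\le\frac{T^{m+1}}{\sigma(x)}\max_{k\in\cK_v(u)}|a_k|+\frac1n.
\end{equation}

\smallskip
\emph{Upper bound on $p(n)$.} Fix a small $\varepsilon>0$ with $1/\varepsilon$ an integer. Let $\tau_v$ be the largest multiple of $\varepsilon$ in $(0,m]$ for which $\max_{k\in\cK_v}|a_k|\ge n^{\tau_v/2}$, and let $\tau_v=0$ if there is none. The vector $(\tau_v)$ takes a bounded number of values. Fix one of them, and let $E$ be the event that it is taken, that $X>0$, and that $\Omega_n$ holds. Set
\[
\cR=\bigcup_{v=0}^m\Bigl\{t:\ t_v=1,\ \ 0<t_i<1-\varepsilon\text{ for }i\ne v,\ \ \sum_{i\ne v}t_i>\tau_v+2\varepsilon\Bigr\}.
\]
Then $|\cR|\ge\sum_vV_m(\tau_v)-C\varepsilon$. If the $v$th set is nonempty, then $\tau_v<m$, so $\max_{\cK_v}|a_k|<n^{(\tau_v+\varepsilon)/2}$ on $E$. By \eqref{trunc}, on $E$ we have $\overline X\ge-n^{-\varepsilon/4}$ over $T\cR$.

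For each $v$ with $\tau_v>0$, fix an index $k^v\in\cK_v$. There are $e^{O(T)}$ ways of doing so, and $T=o(T^m)$ because $m\ge2$. Replace the coefficients $a_{k^v}$ by independent copies. By \eqref{count}, this changes $\overline X(x)$ by at most $C\sum_ve^{-|\xi(x)-z_{k^v}|/2}$. The change is less than $1/T$ outside $m+1$ balls of radius $3\log T$. On $E$, the new array therefore satisfies $\cE_n(\cR,T^{-1/2})$.

The new array has the original law and is independent of the replaced coefficients. On $E$ there is a choice of indices with $|a_{k^v}|\ge n^{\tau_v/2}$ for each $v$ concerned. Summing over the choices, applying Theorem \ref{general}(a), and recalling that $I_n(0)$ is a constant, we get
\begin{equation}\label{profile}
\PP(E)\le\exp\Bigl\{-\sum_{v=0}^m\bigl[I_n(\tau_v)+2^m\theta_mV_m(\tau_v)T^m\bigr]+(C\varepsilon+o(1))T^m\Bigr\}.
\end{equation}
Each bracket is at least the infimum in \eqref{formula}. Summing over $(\tau_v)$ and letting $\varepsilon\to0$ gives the upper bound.

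\smallskip
\emph{Lower bound on $p(n)$.} Let $\tau_n$ attain the infimum in \eqref{formula} to within $1$. It suffices to work along a subsequence on which $\tau_n\to\tau$. If $\tau=0$, then $V_m(\tau_n)\to1$, and the bound is Theorem \ref{general}(b) with $\cR=\cM$.

Let $\tau>0$, and put $y_n=n^{\tau_n/2}$. Passing to a further subsequence, and replacing $a$ by $-a$ if necessary, we may assume that $\PP(a\ge y_n)\ge\frac12e^{-I_n(\tau_n)}$. Fix $\varepsilon\in(0,\tau)$, and apply Theorem \ref{general}(b) to
\[
\cR=\Bigl\{t\in\cM:\sum_{i=0}^mt_i>1+\tau-\varepsilon\Bigr\},\qquad|\cR|=(m+1)V_m(\tau-\varepsilon).
\]
Call the resulting event $E_1$. If $\xi(x)\notin T\cR$, then $\sigma(x)^2\le n^{\tau-\varepsilon}$. So on $E_1$,
\[
\sum_{k\in B_n}a_kx^k\ge-Cn^{(\tau-\varepsilon)/2}\qquad(x\in\cX).
\]
Likewise $N_k\le n^{\tau-\varepsilon}$ for $k\notin B_n$, so $|\cK\setminus B_n|\le CT^mn^{\tau-\varepsilon}$ by \eqref{count}. By Lemma \ref{basic}(d), the event
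\[
E_2=\Bigl\{\sup_{x\in\cX}\Bigl|\sum_{k\notin B_n}a_kx^k\Bigr|\le y_n/2\Bigr\}
\]
has probability tending to one. It is independent of $E_1$.

Now replace the $m+1$ vertex coefficients by independent copies, and let $E_3$ be the event that all the copies are at least $y_n$. The new polynomial has the law of $Q_n$. Since $\sum_vx_v^n\ge1$ on $\cX$, on $E_1\cap E_2\cap E_3$ it is at least
\[
y_n-C-Cn^{(\tau-\varepsilon)/2}-y_n/2>0
\]
throughout $\cX$, for large $n$. Consequently,
\[
-\log p(n)\le(m+1)\bigl[I_n(\tau_n)+2^m\theta_mV_m(\tau-\varepsilon)T^m\bigr]+o(T^m).
\]
Letting $\varepsilon\to0$ completes the proof.\qed

\subsection{Proof of Corollary \ref{threshold}}
(a) Let $\kappa_c=4^m\theta_m/m!$. We have $1-V_m(\tau)\le\tau^m/m!$, with equality for $\tau\le1$. In other words,
\[
2^m\theta_m\bigl(1-V_m(\tau)\bigr)\le\kappa_c(\tau/2)^m,\qquad\text{with equality for }\tau\le1.
\]
Under \eqref{tailcond}, $I_n(\tau)\ge\kappa_c(\tau T/2)^m-o(T^m)$ uniformly in $\tau$. So $\tau=0$ is asymptotically optimal in \eqref{formula}, which gives \eqref{universal}.

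If \eqref{tailcond} fails, there are $\kappa<\kappa_c$ and $y_j\to\infty$ with $-\log\PP(|a|\ge y_j)\le\kappa(\log y_j)^m$. Let $n_j$ be the largest even integer not exceeding $y_j^2$. Along this sequence $I_n(1)\le(\kappa+o(1))(T/2)^m$. Taking $\tau=1$ in \eqref{formula} shows that \eqref{universal} fails.

(b) Divided by $T^2$, the expression in braces in \eqref{formula} converges uniformly to
\[
\Phi(\tau)=\kappa\tau^2/4+4\theta_2V_2(\tau).
\]
Here $V_2(\tau)=1-\tau^2/2$ on $[0,1]$ and $V_2(\tau)=(2-\tau)^2/2$ on $[1,2]$. If $\kappa\ge8\theta_2$, the minimum of $\Phi$ is $4\theta_2$, attained at $\tau_*=0$. If $\kappa<8\theta_2$, it is $8\kappa\theta_2/(\kappa+8\theta_2)$, attained at $\tau_*=16\theta_2/(\kappa+8\theta_2)<2$. This gives the limit.

For $\kappa\ne8\theta_2$ the minimizer is unique. Given $\eta>0$, take $\varepsilon$ small in \eqref{profile}. Then the values of $(\tau_v)$ with $\max_v|\tau_v-\tau_*|>\eta$ contribute $o(p(n))$. Hence $\log_+(\max_k|a_k|)/T\to\tau_*/2$ in conditional probability.\qed

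\subsection{Proof of Theorem \ref{heavy}}
Fix $\varepsilon>0$. By Lemma \ref{basic}(d), with probability tending to one the non-vertex part of $Q_n$ is smaller than $n^{m/2+\varepsilon}$ in absolute value on $\cX$. Requiring the vertex coefficients to be at least this large and of one sign gives
\[
p(n)\ge c\,\PP(|a|\ge n^{m/2+\varepsilon})^{m+1}.
\]
This yields the lower bound on $p(n)$.

For the upper bound fix a large integer $q$, and put $\eta=1/(2mq^2)$. For $1\le l<q$ define the event
\[
A_{v,l}=\Bigl\{\max_{k\in\cK_v(l/q)}|a_k|\ge n^{ml/(2q)-1/q^2}\Bigr\}.
\]
Let $\cR=\{t:t_v=1,\ l/q-2\eta<t_i<l/q-\eta\text{ for }i\ne v\}$. Over $T\cR$ we have $\sigma\ge n^{ml/(2q)-1/(2q^2)}$. So by \eqref{trunc}, on $\{X>0\}\cap\Omega_n\setminus A_{v,l}$ we have $\overline X\ge-o(1)$ over $T\cR$. By Theorem \ref{general}(a) this has probability at most $e^{-c(q)T^m}$. The sets $\cK_v(l/q)$ for different $v$ are disjoint, and hence
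\begin{equation}\label{reduce}
\PP(X>0)\le\PP\Bigl(\bigcap_{l=1}^{q-1}A_{0,l}\Bigr)^{m+1}+e^{-c(q)T^m}.
\end{equation}
The last term is negligible because $\rho<m$. If $\rho>1$, a union bound for $A_{0,q-1}$ loses only a factor $e^{O(T)}=e^{o(T^\rho)}$, and letting $q\to\infty$ finishes the proof.

Let $\rho=1$. Now the location of the large coefficient matters. Write $K_l=\cK_0(l/q)$ for $l\ge1$, and $K_0=\varnothing$. Suppose that all the events $A_{0,l}$ hold, and start from $l_0=q-1$. Given $l_j\ge1$, choose an index which witnesses $A_{0,l_j}$, and define $l_{j+1}<l_j$ by requiring this index to lie in $K_{l_{j+1}+1}\setminus K_{l_{j+1}}$. The procedure stops at some $l_J=0$, and the chosen indices are distinct.

We have $|K_l|\le Cn^{ml/q}$. So a given sequence $(l_j)$ arises with probability at most $n^{\chi+o(1)}$, where
\begin{align*}
\chi&=\sum_{j=0}^{J-1}\Bigl[\frac{m(l_{j+1}+1)}q-\frac{\kappa ml_j}{2q}+\frac\kappa{q^2}\Bigr]\\
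&\le-\frac{\kappa m(q-1)}{2q}+\frac mq\sum_{j=1}^J\Bigl[1-\Bigl(\frac\kappa2-1\Bigr)l_j\Bigr]+\frac\kappa q.
\end{align*}
The $l_j$ are distinct nonnegative integers and $\kappa>2$, so the last sum is bounded above by a constant depending only on $\kappa$. Thus $\chi\le-\kappa m/2+C/q$. There are at most $2^q$ sequences. Inserting this in \eqref{reduce} and letting $q\to\infty$ completes the proof.\qed

\subsection{Proof of Theorem \ref{kostlan}}
Here $2^m|\cM|=\frac12|S^m|$. The lower bound on $\hat p(n)$ is Theorem \ref{general}(b) with $\cR=\cM$, and does not use \eqref{kcond}.

For the upper bound, put $u_k=|a_k|/\sqrt{N_k}$ and
\[
H=\sum_{k:\,u_k>1}(1+\log u_k)^{m/2}.
\]
The part of $T\cM$ within distance $2\sqrt{\log u_k}$ of some $z_k$ with $u_k>1$ is covered by at most $CH$ unit balls. Over the rest of $T\cM$, \eqref{count} gives
\[
|X(x)-\overline X(x)|\le C\sum_{k:\,u_k>1}e^{-|\xi(x)-z_k|^2/4}.
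\]
The suprema of the right side over the cells sum to at most $CH$. So for $\delta\in(0,1)$ the set $\{\xi(x):|X(x)-\overline X(x)|>\delta\}$ is covered by at most $CH/\delta$ unit balls. It follows that
\begin{equation}\label{kred}
\PP(X>0)\le\PP\bigl(\cE_n(\cM,\delta)\bigr)+\PP\bigl(H>c\,\delta^2T^m\bigr).
\end{equation}

For $\lambda>0$, independence gives $\log\EE e^{\lambda H}\le\sum_kN_k^{-1}\eta_\lambda(N_k)$, where
\[
\eta_\lambda(N)=N\,\EE\Bigl[\exp\bigl\{\lambda\bigl(1+\log(|a|/\sqrt N)\bigr)^{m/2}\bigr\};\ a^2>N\Bigr].
\]
The function $\eta_\lambda$ is bounded on $[1,\infty)$ and tends to zero at infinity. For $m=1$ this holds because $e^{\lambda\sqrt{1+\log u}}\le C_\lambda u^2$ for $u\ge1$, so that $\eta_\lambda(N)\le C_\lambda\EE[a^2;a^2>N]$. For $m\ge2$ it holds because $a^2\exp\{\lambda(1+\log_+|a|)^{m/2}\}$ is integrable by \eqref{kcond}.

For fixed $N$, the number of indices with $N_k\le N$ is bounded in $n$, while $\sum_kN_k^{-1}\le CT^m$. Hence $\log\EE e^{\lambda H}=o(T^m)$ for every $\lambda$. By Chernoff's inequality,
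\[
T^{-m}\log\PP(H>c\,\delta^2T^m)\to-\infty
\]
for every fixed $\delta$, and therefore also for some $\delta=\delta_n\to0$. With this choice, \eqref{kred} and Theorem \ref{general}(a) give the upper bound in \eqref{klimit}.\qed

\end{document}
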